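\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\n}{\mathbf n}
\newcommand{\R}{\mathbf R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\X}{\mathcal X}
\newcommand{\Sd}{\mathcal S_\delta}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp existence for the Perona-Malik equation]{The Perona-Malik equation on Lipschitz domains: sharp existence and the exact gradient maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the initial-Neumann problem for the Perona-Malik equation has infinitely many global weak solutions on every bounded Lipschitz domain, in all dimensions, for every nonconstant datum whose modulus of continuity satisfies $\int_0^1\omega(r)^2\,dr/r<\infty$. For every modulus violating this condition we construct a datum with no weak solution, even locally in time. Earlier existence results required smooth data and a smooth convex domain. On convex domains we also obtain the gradient maximum principle with no loss for $C^1$ data, and we find the exact gradient bound at which uniqueness breaks down. The proofs combine convex integration with two new constructions of subsolutions and a study of the distribution of the values of a solution.
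\end{abstract}
\maketitle

\section{Introduction}

We consider the initial and Neumann boundary value problem
\begin{equation}\label{PM}
\begin{cases} u_t=\dv\sigma(Du) &\mbox{in $\Omega_T=\Omega\times(0,T)$,}\\
\sigma(Du)\cdot\n=0 &\mbox{on $\partial\Omega\times(0,T)$,}\\
u(x,0)=u_0(x), &x\in\Omega,
\end{cases}
\qquad \sigma(p)=\frac{p}{1+|p|^2}.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge1$, is a bounded Lipschitz domain (connected, and locally the region below a Lipschitz graph), $\n$ is its outer unit normal, and $Du$ is the spatial gradient.

Perona and Malik \cite{PM} proposed (\ref{PM}) as a way to remove noise from an image $u_0$ while keeping its edges. The equation is parabolic where $|Du|<1$ and diffuses backward along $Du$ where $|Du|>1$. Smooth data with $|Du_0|<1$ on a smooth convex domain have a global classical solution \cite{KK}, whereas for $n=1$ data that cross this threshold have none \cite{Go}. See \cite{Ky} for the ill-posedness and \cite{CFP} for a recent account of regularizations.

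Given $u_0\in L^1(\Omega)$ and a bounded field $\beta$, we say that $u\in C([0,T];L^1(\Omega))$ \emph{solves $u_t=\dv\beta$ with datum $u_0$} if
\begin{equation}\label{weak}
\int_\Omega u(x,s)\zeta(x,s)\,dx-\int_\Omega u_0\,\zeta(x,0)\,dx=\int_0^s\!\!\int_\Omega(u\zeta_t-\beta\cdot D\zeta)\,dxdt
\end{equation}
for all $\zeta\in C^\infty(\R^{n+1})$ and $s\in[0,T]$. Such a $u$ is a \emph{weak solution} to (\ref{PM}) if $Du\in L^1(\Omega\times(\tau,T))$ for every $\tau>0$ and $\beta=\sigma(Du)$. It is \emph{global} if this holds for every $T$.

{\sc Zhang} \cite{Zh} constructed infinitely many Lipschitz weak solutions for $n=1$ by convex integration. {\sc Kim \& Yan} treated radial data in \cite{KY0} and all dimensions in \cite{KY1}, under the hypothesis
\begin{equation}\label{smooth}
\partial\Omega\in C^{2+\alpha},\quad u_0\in C^{2+\alpha}(\bar\Omega),\quad \partial u_0/\partial\n=0\ \mbox{ on $\partial\Omega$}\quad(0<\alpha<1).
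\end{equation}
The main theorem of \cite{KY1} states that if (\ref{smooth}) holds, $u_0$ is nonconstant and $\Omega$ is \emph{convex}, then (\ref{PM}) has infinitely many weak solutions in $W^{1,\infty}(\Omega_T)$. When $\|Du_0\|_{L^\infty}\ge1$, these can be taken to satisfy $\|Du\|_{L^\infty}\le\|Du_0\|_{L^\infty}+\lambda$ for any given $\lambda>0$. General fluxes of Perona-Malik type are treated in \cite{KY2}, again under (\ref{smooth}) and convexity, and long-time behavior for $n=1$ is studied in \cite{KY3}.

Our aim is to remove the convexity, the smoothness and the loss $\lambda$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. The datum $u_0$ \emph{has modulus $\omega$} if $|u_0(x)-u_0(x')|\le\omega(|x-x'|)$ in $\Omega$. The decisive condition is
\begin{equation}\label{dini}
\int_0^1\frac{\omega(r)^2}{r}\,dr<\infty.
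\end{equation}

\begin{thm}\label{thm:1}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $u_0$ be nonconstant with a modulus satisfying $(\ref{dini})$. Then $(\ref{PM})$ has infinitely many global weak solutions $u\in C(\bar\Omega\times[0,\infty))$ such that $Du\in L^\infty(\Omega\times(\tau,\infty))$ for all $\tau>0$. Moreover, they can be chosen so that
\begin{enumerate}
\item[(i)] $Du\in L^\infty(\Omega_\infty)$ if $u_0$ is Lipschitz;
\item[(ii)] $u\in W^{1,\infty}(\Omega_\infty)$ if $(\ref{smooth})$ holds.
\end{enumerate}
\end{thm}

This covers all H\"older continuous data, and part (ii) is the existence theorem of \cite{KY1} without convexity. Condition (\ref{dini}) cannot be weakened.

\begin{thm}\label{thm:2}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain.
\begin{enumerate}
\item[(i)] If a modulus $\omega$ violates $(\ref{dini})$, then there is $u_0\in W^{1,1}(\Omega)$ with modulus $\omega$ for which $(\ref{PM})$ has no weak solution for any $T>0$.
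\item[(ii)] If the essential range of $u_0\in L^1(\Omega)$ is not an interval, then $(\ref{PM})$ has no weak solution for any $T>0$.
\end{enumerate}
\end{thm}

Thus all data with modulus $\omega$ admit a weak solution if and only if (\ref{dini}) holds. For moduli behaving like $|\log r|^{-\gamma}$, this means $\gamma>1/2$. The last theorem concerns the gradient bound.

\begin{thm}\label{thm:3}
Let $\Omega\subset\R^n$ be a bounded convex domain, let $u_0\in C^1(\Omega)$ satisfy $0<M_0:=\|Du_0\|_{L^\infty(\Omega)}<\infty$, and let $M\ge M_0$. Then $(\ref{PM})$ has a global weak solution with
\begin{equation}\label{gmp}
\|Du\|_{L^\infty(\Omega_\infty)}\le M.
\end{equation}
It is unique in this class if $MM_0\le1$. There are infinitely many such solutions if $MM_0>1$ and $|Du_0|\not\equiv M$. Under $(\ref{smooth})$, the solutions can be taken in $W^{1,\infty}(\Omega_T)$ for every $T<\infty$.
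\end{thm}

Under (\ref{smooth}), $Du_0$ vanishes at a maximum point of $u_0$, so the condition $|Du_0|\not\equiv M$ is automatic. Taking $M=M_0$, we see that the theorem of \cite{KY1} holds with $\lambda=0$ precisely when $M_0>1$. Theorem \ref{thm:3} fails for data that are merely Lipschitz (Proposition \ref{counter}). Our results do not decide existence for general data in $W^{1,p}(\Omega)$ with $1<p\le n$.

Let us describe the proofs. As in \cite{Zh,KY1}, we solve an equation with a monotone flux and then add oscillations by convex integration and Baire's category method. This scheme and the sets $\Sd$ below are taken from those papers. What is new is the choice of the monotone flux.

For Theorem \ref{thm:1} the flux is anisotropic. It is designed so that, after a volume-preserving flattening of $\Omega$, the equation is the heat equation wherever the gradient is large. This suffices for a gradient bound, in the spirit of \cite{CE}. Smoothing the datum at scale $r$ takes a time comparable to $r^2+\omega(r)^2$, which explains (\ref{dini}).

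For Theorem \ref{thm:2} we observe that the distribution of the values of $u$ solves a backward diffusion equation with coefficient at most $1$. The resulting obstruction is akin to the one for Skorokhod embeddings in bounded time \cite{AHS}, although we use no probability.

For Theorem \ref{thm:3} the flux has to degenerate where $|Du|=M$. We make it nondegenerate on one space-time ball after another. A strong maximum principle along level sets shows that the equation is already satisfied on the set that is left over.

Section 2 contains preliminaries and Section 3 the convex integration. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections 4, 5 and 6, respectively.

\section{Some preliminary results}

\subsection{Parabolic equations}
Let $U\subset\R^n$ be a bounded $C^{2+\alpha}$ domain. We use the following standard facts.

(P1) Let $a(y,t,p)$ be smooth. Suppose that, on bounded time intervals, $a_p$ is bounded and uniformly positive definite and $a=c_1(y,t)p+c_2(y,t)p/|p|$ for large $|p|$. Then the problem $w_t=\dv a(y,t,Dw)$, $a\cdot\n=0$, with compatible $C^{2+\alpha}$ data, has a unique solution, which lies in $C^{2+\alpha,1+\alpha/2}(\bar U\times[0,T])$ for every $T$ \cite[Chapter XIII]{Ln}. For $t>0$ it is smooth in the interior, and $Dw_t$ is continuous up to $\partial U$, by linear theory applied to difference quotients.

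(P2) Let $w$ be a local weak solution of $w_t=\dv a(y,t,Dw)$ with bounded gradient, where $a$ is Lipschitz and strongly monotone in $p$. Then $Dw$ is continuous in the interior in each of two cases. The first is that $a$ is Lipschitz in $y$; this is the De Giorgi-Nash theorem \cite{LSU} for difference quotients. The second is that $a=a(y,p)$ is smooth in $p$ and H\"older continuous in $y$ \cite{Ln1}.

(P3) If $w\in C^2(\bar U)$ and $\partial w/\partial\n=0$ on a relatively open part of $\partial U$, then $\partial|Dw|^2/\partial\n=-2\,\mathrm{II}(Dw,Dw)$ there. The second fundamental form $\mathrm{II}$ is nonnegative when $U$ is convex; cf.\ \cite{AR}.

(P4) The Neumann heat kernel $k(s,y,z)$ of $U$ is symmetric in $y,z$ and satisfies
\[
|D_yk|\le Cs^{-(n+1)/2}e^{-|y-z|^2/(Cs)}\quad(s\le1),\qquad |D_yk|\le Ce^{-s/C}\quad(s\ge1).
\]
See \cite{EI} for the first bound; the second follows from it and the spectral gap.

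Finally, on a Lipschitz domain, bounds on $Dw$ and $\beta$ for a solution of $w_t=\dv\beta$ give a $C^{1/2}$ bound in time. To see this, test with a bump function of radius comparable to $|t-t'|^{1/2}$.

\subsection{Volume-preserving flattening}
It is known that a Lipschitz domain is a bi-Lipschitz image of a smooth one; see, e.g., \cite{MM}. We need a refinement, based on the theorem of {\sc Dacorogna \& Moser} \cite{DM}: \emph{if $U$ is a bounded smooth domain and $f\in C^{1/2}(\bar U)$ is positive with mean $1$, then there is a $C^{1+1/2}$ diffeomorphism of $\bar U$ with Jacobian $f$.}

\begin{lem}\label{flat}
For every bounded Lipschitz domain $\Omega$ there are a bounded smooth domain $U$ and a bi-Lipschitz homeomorphism $\Phi\colon\bar U\to\bar\Omega$ such that $\Phi\in C^{1+1/2}_{loc}(U)$ and $\det D\Phi\equiv1$.
\end{lem}

\begin{proof}
We may assume $n\ge2$.

1. Patching the vertical directions of finitely many graph charts gives a smooth compactly supported field $X$ with $X\cdot\n\ge c>0$ a.e.\ on $\partial\Omega$. In a chart where $\Omega=\{x_n<g(x')\}$, the function $x_n-g(x')$ increases along the flow of $X$, near $\partial\Omega$, at a rate between two positive constants. Hence each $x$ near $\partial\Omega$ is reached from a unique point of $\partial\Omega$ after a short signed time $f(x)$. The function $f$ is Lipschitz, $X\cdot Df=1$, and $\Omega=\{f<0\}$ near $\partial\Omega$.

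For a fine mollification $\tilde f$, both $\tilde f-f$ and $X\cdot D\tilde f-1$ are uniformly small. So $\Sigma=\{\tilde f=0\}$ is a smooth hypersurface that each of these flow lines crosses once, transversally. After multiplying $X$ by a constant, the flow provides smooth coordinates $(z,\tau)\in\Sigma\times(-2,2)$ on a neighborhood of $\partial\Omega$ in which $\Omega=\{\tau<\gamma(z)\}$, with $\gamma$ Lipschitz and $|\gamma|\le1/8$. Let $U$ equal $\{\tau<0\}$ in this neighborhood and $\Omega$ outside it.

2. Mollify $\gamma$ at scale $r$, using charts and a partition of unity on $\Sigma$. The result $\gamma_r$ satisfies $|\gamma_r|\le1/8$, $|\nabla\gamma_r|\le C$ and $|\nabla^2\gamma_r|\le C/r$, where $\nabla$ acts on $(z,r)$. Let $\chi(\tau)$ be a cutoff equal to $1$ near $0$ and to $0$ for $\tau\le-1$, with $|\chi'|\le2$. Set
\[
\Phi_0(z,\tau)=\big(z,\ \tau+\chi(\tau)\gamma_{\eps\tau^2}(z)\big)\quad(\tau\le0),
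\]
and let $\Phi_0$ be the identity elsewhere in $U$. The $\tau$-derivative of the last component is
\[
1+\chi'\gamma_{\eps\tau^2}+2\eps\chi j,\qquad j=\tau\,(\partial_r\gamma_r)|_{r=\eps\tau^2},
\]
and it is at least $1/2$ for small $\eps$. Thus $\Phi_0\colon\bar U\to\bar\Omega$ is bi-Lipschitz, and it is smooth in $U$. Since $|j|\le C|\tau|$ and $|\nabla_{z,\tau}j|\le C/|\tau|$, the function $j$ is of class $C^{1/2}$ up to $\tau=0$. Hence $J=\det D\Phi_0$ is a positive function in $C^{1/2}(\bar U)$.

3. Let $\Psi$ be the Dacorogna-Moser diffeomorphism whose Jacobian is $J$ divided by its mean. Then $\Phi_0\circ\Psi^{-1}$ has constant Jacobian, and a dilation of $U$ makes the constant equal to $1$.
\end{proof}

\section{General setup for existence}

\subsection{The sets $\Sd$}
Let $\rho(r)=r/(1+r^2)$. For $0<\delta<1/2$, let $m_-(\delta)<m_+(\delta)$ be the roots of $\rho(r)=\delta$. They satisfy $m_-m_+=1$, $m_-\le2\delta$ and $m_+\le1/\delta$. Put
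\[
N(p,\beta)=(1-p\cdot\beta)p-\beta,\qquad \Sd=\{(p,\beta)\in\R^{2n}\,|\,\beta\cdot N>\delta|N|\}.
\]
These are the open sets introduced in \cite[Section 4]{KY1}. The next lemma is essentially contained there; we give a short direct proof.

\begin{lem}\label{geom}
{\rm(a)} $N(p,\beta)=0$ if and only if $\beta=\sigma(p)$.

{\rm(b)} If $|q|=1$ and $\delta<g<\rho(r)$, then $(rq,gq)\in\Sd$.

{\rm(c)} For $(p,\beta)\in\Sd$ there are a unit vector $q$, a vector $\gamma\perp q$ and numbers $\tau_-<0<\tau_+$ such that $(p+\tau q,\beta+\tau\gamma)$ lies in $\Sd$ for $\tau_-<\tau<\tau_+$, and on the graph of $\sigma$ for $\tau=\tau_\pm$. Moreover, $|p|\le m_+(\delta)$ and $|\beta|\le1/2$.
\end{lem}

\begin{proof}
Write $e=p\cdot\beta$. If $N=0$, then $e=(1-e)|p|^2$, so $1-e=1/(1+|p|^2)$ and $\beta=\sigma(p)$. The converse is immediate. In (b) we have $N=(1+r^2)(\rho(r)-g)q$, so $\beta\cdot N=g|N|>\delta|N|$.

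For (c), let
\[
q=\frac N{|N|},\quad p^\perp=p-(p\cdot q)q,\quad a=\frac{\beta\cdot q}{1+|p^\perp|^2}>0,\quad\gamma=-ap^\perp.
\]
Then $(p+\tau q)\cdot(\beta+\tau\gamma)=e+a\tau$, and therefore
\[
N(p+\tau q,\beta+\tau\gamma)=\big(|N|+(1-e-a\,p\cdot q)\tau-a\tau^2\big)q.
\]
The quadratic has roots $\tau_-<0<\tau_+$ and is positive between them. Since $(\beta+\tau\gamma)\cdot q=\beta\cdot q>\delta$, the open segment lies in $\Sd$. Its endpoints $(p_\pm,\sigma(p_\pm))$ satisfy $|\sigma(p_\pm)|>\delta$, so $|p_\pm|<m_+(\delta)$. The bounds on $p$ and $\beta$ follow by convexity.
\end{proof}

\subsection{Convex integration and Baire's category method}
The following is a local form of the argument of \cite{KY1}; see also \cite{Ki}.

\begin{pro}\label{ci}
Let $O\subset\R^{n+1}$ be a nonempty bounded open set, and let $(p,\beta)\colon O\to\Sd$ be continuous. Then there are infinitely many Lipschitz functions $\varphi$ on $\R^{n+1}$, vanishing off $O$, such that $|\varphi|\le1$, $|\varphi_t|\le1$, $|p+D\varphi|\le m_+(\delta)$ a.e.\ in $O$, and
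\[
\varphi_t=\dv\big(\mathbf 1_O\,(\sigma(p+D\varphi)-\beta)\big)\quad\mbox{in $\mathcal D'(\R^{n+1})$.}
\]
\end{pro}

\begin{proof}
Let $\X_0$ be the set of $(\varphi,\psi)\in C_c^\infty(O;\R^{1+n})$ such that $\varphi_t=\dv\psi$, $|\varphi|<1$, $|\varphi_t|<1$ and $(p+D\varphi,\beta+\psi)\in\Sd$ in $O$. Let $\X$ be its closure for the weak $L^2$ convergence of $(D\varphi,\psi)$. By Lemma \ref{geom}, $\X$ is compact and metrizable. Its elements satisfy $\varphi_t=\dv\psi$ and the stated bounds, and $\varphi$ is Lipschitz and vanishes off $O$. Put $E(\varphi,\psi)=\int_O|N(p+D\varphi,\beta+\psi)|$.

1. We claim that each element of $\X_0$ is a limit of elements of $\X_0$ on which $E$ is as small as we please. We will add perturbations whose $\varphi$ and $\varphi_t$ tend to zero uniformly. So, after absorbing the given element into $(p,\beta)$, we may assume that it is $0$.

Fix $\eta>0$ and $z_0\in O$, and apply Lemma \ref{geom}(c) at $(p(z_0),\beta(z_0))$. Choose $\tau_-<\tau_-'<0<\tau_+'<\tau_+$ so that $|N|<\eta$ at the parameters $\tau'_\pm$. Let $H$ be smooth and $1$-periodic, with $H''\in[\tau_-',\tau_+']$ everywhere and $H''\in\{\tau'_\pm\}$ outside a set of measure $\eta$ in each period. If $Q\subset\subset O$ is a small enough cube centered at $z_0$, then the segments
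\[
(p(z),\beta(z))+[\tau_-',\tau_+']\,(q,\gamma),\qquad z\in\bar Q,
\]
lie in a compact subset of $\Sd$, and $|N|<\eta$ at their ends. Take $\chi\in C_c^\infty(Q;[0,1])$ equal to $1$ outside a set of measure $\eta|Q|$, and define
\[
\begin{split}
\varphi_j&=j^{-2}q\cdot D\big(\chi H(jq\cdot x)\big),\\
\psi_j&=j^{-2}\chi_tH(jq\cdot x)q+j^{-1}(\gamma\otimes q-q\otimes\gamma)D\big(\chi H'(jq\cdot x)\big).
\end{split}
\]
The last term is divergence free, so $\partial_t\varphi_j=\dv\psi_j$. Also $|\varphi_j|+|\partial_t\varphi_j|=O(1/j)$ and
\[
(D\varphi_j,\psi_j)=\chi H''(jq\cdot x)\,(q,\gamma)+O(1/j).
\]
Thus $(\varphi_j,\psi_j)\in\X_0$ for large $j$, the sequence tends weakly to $0$, and
\[
\limsup_{j\to\infty}\int_Q|N(p+D\varphi_j,\beta+\psi_j)|\le C\eta|Q|,
\]
where $C$ depends only on $\delta$. By Vitali's theorem, finitely many disjoint such cubes cover $O$ up to measure $\eta$. Summing the corresponding perturbations proves the claim.

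2. The function $\|(D\varphi,\psi)\|_{L^2}$ is lower semicontinuous on $\X$. By Baire's theorem, its points of continuity are dense. By Step 1, such a point is the limit of a sequence in $\X_0$ along which $E\to0$. The norms converge, so the convergence is strong and $E=0$ at the limit. By Lemma \ref{geom}(a), this means $\beta+\psi=\sigma(p+D\varphi)$ a.e.\ in $O$.

Hence $\{E=0\}$ is dense in $\X$. It does not contain the point $0\in\X$, so it is infinite. On this set $\varphi$ determines $\psi$, which finishes the proof.
\end{proof}

\begin{thm}\label{general}
Let $u^*\in C(\bar\Omega\times[0,\infty))$ solve $u^*_t=\dv\beta^*$ with datum $u_0$, where $\beta^*$ is bounded and $Du^*$ is bounded on $\Omega\times(\tau,\infty)$ for each $\tau>0$. Let $\{J_i\}$ be a locally finite family of disjoint bounded open intervals in $(0,\infty)$, and let $O_i\subset\Omega\times J_i$ be open. Assume that $(Du^*,\beta^*)$ is continuous on $O_i$ with values in $\mathcal S_{\delta_i}$, and that $\beta^*=\sigma(Du^*)$ a.e.\ off $\bigcup O_i$.

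Then $(\ref{PM})$ has a global weak solution $u\in C(\bar\Omega\times[0,\infty))$ such that $|u-u^*|\le1$, $|(u-u^*)_t|\le1$, $Du=Du^*$ a.e.\ off $\bigcup O_i$, and $|Du|\le m_+(\delta_i)$ a.e.\ in $O_i$. If some $O_i$ is nonempty, there are infinitely many such solutions.
\end{thm}

\begin{proof}
Apply Proposition \ref{ci} on each nonempty $O_i$, and set $u=u^*+\sum\varphi_i$. The sum is locally finite for $t>0$ and is bounded by $t$, so $u$ is continuous. The identities for the $\varphi_i$ hold in all of $\R^{n+1}$ with fluxes bounded by $1$. Adding them to (\ref{weak}) for $u^*$ gives (\ref{weak}) for $u$ with $\beta=\sigma(Du)$.
\end{proof}

\section{Construction of subsolutions and proof of Theorem \ref{thm:1}}

\subsection{An anisotropic modification of the Perona-Malik function}

\begin{lem}\label{flux}
For each $L\ge1$ there is $R=R(L)>1$ with the following property. Let $K,\Lambda\ge1$ and $0<c\le1/(4LK^2)$, and put
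\[
\kappa=\frac c{\Lambda^2},\qquad\delta=\frac{c}{5LR\Lambda}.
\]
Then there is a smooth function $A(G,p)\in\R^n$, defined for $p\in\R^n$ and symmetric matrices $G$ with $L^{-1}I\le G\le LI$, such that
\begin{enumerate}
\item[(a)] $A_p$ is bounded and uniformly positive definite;
\item[(b)] $A=\kappa Gp$ for $|p|\ge\Lambda$, and $|A|\le\kappa L\Lambda$ for $|p|\le\Lambda$;
\item[(c)] $A=\sigma(p)$ for $|p|\le m_-(\delta)$, and $(p,A)\in\Sd$ for $m_-(\delta)<|p|\le K\Lambda$.
\end{enumerate}
Moreover, $A(I,p)$ is a positive multiple of $p$.
\end{lem}

\begin{proof}
Choose $R$ and a smooth $\vartheta$ with $\vartheta=0$ on $[0,1/R]$, $\vartheta=1$ on $[1,\infty)$ and $0\le r\vartheta'(r)\le1/(2L^2)$. Let $r_1=\Lambda/R$, so that $\delta=\kappa r_1/(5L)$. Since $\kappa(1+r_1^2)\le2c<1$, we have $\delta<\kappa r_1<\rho(r_1)$. Hence $m'=m_-(\kappa r_1)$ lies in $(m_-(\delta),r_1)$, and $\rho>\kappa r_1$ on $(m',r_1]$.

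Take a smooth $g$ with $g'>0$ such that $g=\rho$ on $[0,m_-(\delta)]$, $g'<\rho'$ on $(m_-(\delta),m']$, and $g(r)=\kappa r$ for $r\ge r_1$. This is possible because the first two requirements give $g(m')<\kappa r_1$. Then $\delta<g<\rho$ on $(m_-(\delta),r_1]$. Define
\[
A(G,p)=\begin{cases} g(|p|)\,p/|p|, &|p|\le r_1,\\ \kappa\big(I+\vartheta(|p|/\Lambda)(G-I)\big)p, &|p|\ge r_1.\end{cases}
\]
For $|p|\ge r_1$ we have $A_p\,\xi\cdot\xi\ge\kappa\big(L^{-1}-L/(2L^2)\big)|\xi|^2$. Properties (a) and (b) follow, and (c) for $|p|\le r_1$ follows from Lemma \ref{geom}(b).

Let $r_1\le|p|\le K\Lambda$, $\beta=A(G,p)$ and $e=p\cdot\beta$. Then $e\le cLK^2\le1/4$ and $|\beta|^2\le\kappa Le\le e/4$. So
\[
\beta\cdot N=e(1-e)-|\beta|^2\ge\frac e2\ge\frac{\kappa|p|^2}{2L},\qquad|N|\le2|p|.
\]
Therefore $\beta\cdot N/|N|\ge\kappa r_1/(4L)>\delta$.
\end{proof}

\subsection{Equations that are linear for large gradients}
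Given a modulus $\omega$, set
\[
\Lambda(s)=1+\frac{\omega(r)}r,\qquad r=\min\{\sqrt s,1\}.
\]
Then $\Lambda(s)$ is nonincreasing, while $\sqrt s\,\Lambda(s)$ is nondecreasing and tends to $0$ as $s\to0$. Let $U$ be a bounded $C^{2+\alpha}$ domain, let $w_0$ have modulus $C_0\omega$ on $U$, and let $h(y,s)$ be the Neumann heat flow of $w_0$. Writing $Dh(y,s)=\int D_yk(s,y,z)(w_0(z)-w_0(y))\,dz$, we get from (P4) that
\begin{equation}\label{Dh}
\|Dh(\cdot,s)\|_\infty\le C\Lambda(s).
\end{equation}

\begin{lem}\label{bern}
Let $F(y,s,p)$ be smooth, with $F=0$ for small $s$, $|F|\le C_0\Lambda(s)$, and $F=0$ for $|p|\ge C_0\Lambda(s)$. Let $w$ be a classical solution of
\[
w_s=\dv\big(Dw+F(y,s,Dw)\big),\qquad(Dw+F)\cdot\n=0,
\]
that equals $h$ for small $s$. Then, for all $s>0$,
\begin{equation}\label{apriori}
\|(w-h)(\cdot,s)\|_\infty\le C\min\{\sqrt s,1\}\Lambda(s),\qquad\|Dw(\cdot,s)\|_\infty\le C\Lambda(s),
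\end{equation}
where $C$ depends only on $U$ and $C_0$.
\end{lem}

\begin{proof}
1. Duhamel's formula and (P4) give
\[
\|(w-h)(\cdot,s)\|_\infty\le C\int_0^s(s-\tau)^{-1/2}e^{-(s-\tau)/C}\Lambda(\tau)\,d\tau.
\]
For $s\le2$ use $\Lambda(\tau)\le\sqrt{s/\tau}\,\Lambda(s)$. For $s\ge2$ use $\Lambda(\tau)\le\Lambda(1)\max\{\tau^{-1/2},1\}$. The first estimate follows.

2. Fix $s_1>0$, and put $\ell=\min\{s_1/2,1\}$, $s_0=s_1-\ell$ and $\bar\Lambda=\Lambda(s_1)$. For $s_0\le s\le s_1$ we have $\Lambda(s)\le2\bar\Lambda$ and $|w-h|\le C\sqrt\ell\,\bar\Lambda$. Choose a positive $\theta\in C^2(\bar U)$ with $\partial\theta/\partial\n<-2\|\mathrm{II}\|_\infty\theta$ on $\partial U$. Consider
\[
Z=(s-s_0)\,\theta|Dw|^2+B(w-h)^2\quad\mbox{on $\bar U\times[s_0,s_1]$,}
\]
with a constant $B$ to be chosen. It suffices to show that $\max Z\le C\ell\bar\Lambda^2$. This is clear if the maximum is attained at $s=s_0$ or at a point where $|Dw|\le2C_0\bar\Lambda$.

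Otherwise $F(y,s,Dw)$ vanishes near the maximum point. This point is not on $\partial U$, since there $\partial w/\partial\n=\partial h/\partial\n=0$ and (P3) would give $\partial Z/\partial\n<0$. So it is interior, $w$ is caloric near it, and
\[
\begin{split}
0\le(\partial_s-\Delta)Z&=\theta|Dw|^2-2B|Dw-Dh|^2\\
&\quad-(s-s_0)\big(\Delta\theta\,|Dw|^2+4D\theta\cdot D^2w\,Dw+2\theta|D^2w|^2\big)\\
&\le C_\theta|Dw|^2-2B|Dw-Dh|^2.
\end{split}
\]
With $B=2C_\theta$ we obtain $|Dw|\le2|Dh|$ at this point, and (\ref{Dh}) gives the required bound.
\end{proof}

The constant in (\ref{apriori}) does not involve the ellipticity of $p+F$. This is what allows us to choose the parameter $c$ of Lemma \ref{flux} last.

\subsection{Proof of Theorem \ref{thm:1}}
1. Take $U$ and $\Phi$ from Lemma \ref{flat}; under (\ref{smooth}) take instead $U=\Omega$ and $\Phi=\mathrm{id}$. Let $w_0=u_0\circ\Phi$ and $G(\Phi(y))=D\Phi(y)D\Phi(y)^T$, and fix $L$ with $L^{-1}I\le G\le LI$. Put
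\[
I_0=(1,\infty),\qquad I_k=(4^{-k},4^{1-k})\quad(k\ge1),\qquad\Lambda_k=\Lambda(4^{-k}).
\]
Then $\Lambda(s)\le\Lambda_k\le2\Lambda(s)$ on $I_k$. Let $A_k,\kappa_k,\delta_k$ be given by Lemma \ref{flux} for $\Lambda=\Lambda_k$, with $K$ and $c$ to be fixed below. For $s\in I_k$ define $F$ by
\[
p+F(y,s,p)=\kappa_k^{-1}D\Phi(y)^{-1}A_k\big(G(\Phi(y)),D\Phi(y)^{-T}p\big).
\]
By Lemma \ref{flux}(b), $|F|\le C\Lambda(s)$, and $F=0$ for $|p|\ge C\Lambda(s)$, where $C$ depends only on $L$. By Lemma \ref{flux}(a), $p+F$ is Lipschitz and strongly monotone in $p$, uniformly for $s\ge\tau>0$.

2. Replace $F$ by $0$ where $s<1/j$ or $y\notin U$, and mollify in $(y,s)$ at scale $1/(4j)$. The resulting $F_j$ have the properties just listed, uniformly in $j$, and vanish for $s\le1/(2j)$. By (P1) there are classical solutions $w_j$ as in Lemma \ref{bern}, and they satisfy (\ref{apriori}) uniformly. Hence a subsequence converges locally uniformly on $\bar U\times[0,\infty)$ to a function $w$ satisfying (\ref{apriori}).

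Test the difference of the equations for $w_i$ and $w_j$ with $w_i-w_j$ on $U\times(\tau,T)$. Since $\sup_p|F_j-F|\to0$ in $L^1(U\times(\tau,T))$, strong monotonicity shows that $Dw_j$ is a Cauchy sequence in $L^2(U\times(\tau,T))$. The fluxes are dominated by $C\Lambda(s)$, which is integrable near $0$. Thus $w$ satisfies the integral identity for $w_s=\dv(Dw+F(y,s,Dw))$ with datum $w_0$. By (P2), $Dw$ is continuous in each $U\times I_k$.

3. Let $t(0)=0$ and $t'(s)=1/\kappa_k$ on $I_k$. This defines a homeomorphism of $[0,\infty)$, because by (\ref{dini})
\[
\sum_{k\ge1}\frac{|I_k|}{\kappa_k}=\frac3c\sum_{k\ge1}\big(2^{-k}+\omega(2^{-k})\big)^2<\infty.
\]
Define $u^*(\Phi(y),t(s))=w(y,s)$, and let $\beta^*=A_k(G,Du^*)$ on $\Omega\times t(I_k)$. Since $\det D\Phi=1$, a change of variables shows that $u_t^*=\dv\beta^*$ with datum $u_0$.

By (\ref{apriori}), $|Du^*|\le K_0\Lambda_k$ on $\Omega\times t(I_k)$, where $K_0\ge1$ depends only on $\Omega$, $U$ and $\Phi$, and not on $K$ or $c$. We fix $K=K_0$. Then $\beta^*$ is bounded. By Lemma \ref{flux}(c), $(Du^*,\beta^*)$ is continuous with values in $\mathcal S_{\delta_k}$ on the open set
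\[
O_k=\{(x,t)\in\Omega\times t(I_k)\,|\,|Du^*(x,t)|>m_-(\delta_k)\},
\]
and $\beta^*=\sigma(Du^*)$ a.e.\ off $\bigcup O_k$.

If all $O_k$ were empty, then $|Du^*|\le2c$ a.e., and letting $t\to0$ would give $\operatorname{osc}u_0\le C(\Omega)\,c$. We fix $c\le1/(4LK^2)$ so small that this is false.

4. Cut $O_0$ at the integer times and apply Theorem \ref{general}. We obtain infinitely many continuous global weak solutions with
\[
|Du|\le\max\{K\Lambda_k,1/\delta_k\}\le C\Lambda_k\quad\mbox{a.e.\ in $\Omega\times t(I_k)$.}
\]
This proves the main assertion. If $u_0$ is Lipschitz, we take $\omega$ linear. Then $\Lambda_k$ does not depend on $k$, and (i) follows.

Under (\ref{smooth}) we have also $G=I$, so $u^*$ solves an autonomous problem $u^*_t=\dv A(Du^*)$ with $A(Du_0)\cdot\n=0$. With $C_1=\|\dv A(Du_0)\|_\infty$, the comparison principle gives $|u^*(\cdot,t)-u_0|\le C_1t$. Comparing $u^*$ with its time translates then gives $|u_t^*|\le C_1$. Since $u^*$ is bounded by (\ref{apriori}), part (ii) follows. \qed

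\section{Distribution of values and proof of Theorem \ref{thm:2}}

\subsection{The potential of a weak solution}
Let $u$ be a weak solution on $\Omega_T$. Let $\mu_t$ be the image of Lebesgue measure on $\Omega$ under $u(\cdot,t)$, and put
\[
V(y,t)=\frac12\int_\Omega\big(|u_0(x)-y|-|u(x,t)-y|\big)\,dx\qquad(y\in\R).
\]
Then $V$ is continuous, $V(\cdot,0)=0$ and $V_{yy}=\mu_0-\mu_t$. We claim that, for $\xi\in C_c(\R)$,
\begin{equation}\label{entropy}
\int_\R V(y,t)\xi(y)\,dy=\int_0^t\!\!\int_\Omega\xi(u)\frac{|Du|^2}{1+|Du|^2}\,dxd\tau.
\end{equation}

Indeed, let $\eta(s)=\frac12\int|s-y|\xi(y)\,dy$. Then $\eta''=\xi$ and $\eta'$ is bounded, and the left side of (\ref{entropy}) equals $\int_\Omega(\eta(u_0)-\eta(u(\cdot,t)))\,dx$. The Steklov time average $u^h$ has $u^h_t\in L^1$, and its flux is bounded. So its equation can be tested with $\eta'(u^h)\in W^{1,1}(\Omega)\cap L^\infty(\Omega)$ on any time interval $(t_1,t_2)$ with $0<t_1<t_2<T$. Let $h\to0$, and then $t_1\to0$ and $t_2\to t$, to get (\ref{entropy}). In particular, $V\ge0$.

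\begin{lem}\label{step}
There is an absolute constant $C_*\ge1$ such that, for $y\in\R$, $\eps>0$ and $0\le t\le t'\le\min\{T,t+\eps^2\}$,
\[
V(y,t')\le C_*\big(V(y,t)+\eps\,\mu_0((y-\eps,y+\eps))\big).
\]
\end{lem}

\begin{proof}
Assume $y=0$ and write $\bar\mu=\mu_0((-\eps,\eps))$. Let $\xi(z)=\cos(\pi z/2\eps)$ for $|z|\le\eps$ and $\xi=0$ otherwise, and put $I(t)=\int V(z,t)\xi(z)\,dz$. As a measure, $\xi''\ge-(\pi/2\eps)^2\xi$. By (\ref{entropy}) and $V\ge0$, for a.e.\ $t$,
\[
I'(t)\le\int\xi\,d\mu_t=\int\xi\,d\mu_0-\langle\xi'',V\rangle\le\bar\mu+(\pi/2\eps)^2I(t).
\]
Hence $I(t')\le C(I(t)+\eps^2\bar\mu)$.

At each fixed time, the function
\[
W(z)=V(z,\cdot)+\eps\bar\mu-\frac12\int_{(-\eps,\eps)}|z-z'|\,d\mu_0(z')
\]
is concave on $[-\eps,\eps]$ and satisfies $0\le V\le W\le V+\eps\bar\mu$ there. So $(1-|z|/\eps)W(0)\le W(z)\le2W(0)$. It follows that
\[
I(t)\le C\eps\big(V(0,t)+\eps\bar\mu\big),\qquad\eps V(0,t')\le C\big(I(t')+\eps^2\bar\mu\big).
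\]
Combining the three inequalities proves the lemma.
\end{proof}

\begin{lem}\label{trunc}
If $V(\cdot,T)=0$ on an interval $(a,b)$, then $\max\{a,\min\{u_0,b\}\}$ is constant a.e.\ in $\Omega$.
\end{lem}

\begin{proof}
By (\ref{entropy}), $Du=0$ a.e.\ on $\{a<u<b\}$. As $\Omega$ is connected, the function $\max\{a,\min\{u(\cdot,t),b\}\}$ is constant for a.e.\ $t$. Let $t\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
For (ii), there are $a<b$ with $\mu_0((a,b))=0$ such that both $\{u_0\le a\}$ and $\{u_0\ge b\}$ have positive measure. If a weak solution existed, repeated use of Lemma \ref{step} with a small $\eps$ would give $V(y,T)=0$ for each $y\in(a,b)$. This contradicts Lemma \ref{trunc}.

For (i), let $\{a_i\}_{i\ge1}$ be dense in the projection of $\Omega$ on the $x_1$-axis, and set
\[
u_0(x)=f(x_1),\qquad f(s)=\sum_{i\ge1}2^{-i-1}\operatorname{sgn}(s-a_i)\,\omega(|s-a_i|).
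\]
Each term is nondecreasing and locally absolutely continuous, and the $i$th term has modulus $2^{-i}\omega$. So $u_0$ is nonconstant, has modulus $\omega$, and lies in $W^{1,1}(\Omega)$. Moreover,
\begin{equation}\label{steep}
|f(s)-f(a_i)|\ge2^{-i-1}\omega(|s-a_i|).
\end{equation}

Suppose there is a weak solution on $\Omega_T$. Fix $i$, and put $y=f(a_i)$, $r_j=(2C_*)^{-j}$ and $\eps_j=2^{-i-1}\omega(r_j)$. By (\ref{steep}), $\mu_0((y-\eps_j,y+\eps_j))\le Cr_j$. Since (\ref{dini}) fails, $\sum_j\eps_j^2=\infty$. Given $k\ge1$, we can therefore choose $l$ with $\sum_{j=k}^l\eps_j^2\ge T$. Starting from $t=0$, apply Lemma \ref{step} successively with $\eps_l,\eps_{l-1},\dots,\eps_k$. This gives
\[
V(y,T)\le C\sum_{j=k}^lC_*^{\,j-k+1}\eps_jr_j\le C\omega(1)\sum_{j\ge k}2^{-j}.
\]
Letting $k\to\infty$, we find $V(f(a_i),T)=0$ for every $i$. By continuity, $V(\cdot,T)$ vanishes on the range of $u_0$. Lemma \ref{trunc} now says that $u_0$ is constant, a contradiction. \qed

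\section{The gradient maximum principle and proof of Theorem \ref{thm:3}}

Let $\Omega$, $u_0$ and $M_0$ be as in Theorem \ref{thm:3}. For the moment let $M\ge\max\{M_0,1\}$, and put $m=1/M$ and $\delta=\rho(M)=\rho(m)$. Write $\nu=p/|p|$ and $P=I-\nu\otimes\nu$, and define the monotone fields
\[
A_0(p)=\rho(\min\{|p|,m\})\,\nu,\qquad A_1(p)=(|p|-m)_+\,\nu.
\]
Our subsolution will have flux $A_0+bA_1$ for a suitable function $b(x,t)\ge0$.

\subsection{The approximate problems}
For $0<\eps<m/2$, define $A_i^\eps$ by smoothing the profile of $A_i$ inside $(m-\eps,m+\eps)$, keeping its derivative in $[0,2]$.

Under (\ref{smooth}), let $\Omega^\eps=\Omega$ and $u_0^\eps=u_0$. Otherwise let $\Omega^\eps\supset\Omega$ be smooth convex domains converging to $\Omega$. Extend $u_0$ with Lipschitz constant $M_0$, and let $u_0^\eps$ be its Neumann heat flow in $\Omega^\eps$ at time $\eps$. By convexity, $|Du_0^\eps|\le M_0$. The barriers $M_0(|x-x_0|^2+2nt)^{1/2}$ show that $u_0^\eps\to u_0$ uniformly on $\Omega$. Since $u_0\in C^1(\Omega)$, we also have $Du_0^\eps\to Du_0$ locally uniformly in $\Omega$.

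Let $\mathcal B$ be the set of nonnegative functions in $C_c^\infty(\Omega_\infty)$, and let $\|b\|$ denote the $C^2(\R^{n+1})$ norm. For $b\in\mathcal B$, let $u=u^{b,\eps}$ be the classical solution, given by (P1), of
\[
u_t=\dv\big(A_0^\eps(Du)+bA_1^\eps(Du)+\eps Du\big)\quad\mbox{in $\Omega^\eps\times(0,\infty)$,}
\]
with $\partial u/\partial\n=0$ and datum $u_0^\eps$.

\begin{lem}\label{stab}
Let $b_k\in\mathcal B$ converge uniformly to $b$, let $\eps_k\to0$, and suppose that $u_k=u^{b_k,\eps_k}$ satisfies $\limsup_k\sup_{t\le T}\|Du_k(\cdot,t)\|_\infty\le M$ for each $T$. Then $u_k$ converges locally uniformly on $\bar\Omega\times[0,\infty)$ to the unique solution with bounded gradient of $u_t=\dv(A_0(Du)+bA_1(Du))$ with datum $u_0$.
\end{lem}

\begin{proof}
Uniqueness follows from monotonicity. Along a subsequence, $u_k\to u$ locally uniformly and the fluxes $\beta_k$ converge weakly$^*$ to some $\beta$, with $u_t=\dv\beta$. Testing each equation with its own solution, and using $|\Omega^{\eps_k}\setminus\Omega|\to0$, we get
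\[
\lim_k\int_{\Omega_T}\beta_k\cdot Du_k=\frac12\int_\Omega\big(u_0^2-u(\cdot,T)^2\big)=\int_{\Omega_T}\beta\cdot Du.
\]
Hence $\int_{\Omega_T}(\beta-A_0(\xi)-bA_1(\xi))\cdot(Du-\xi)\ge0$ for all bounded fields $\xi$. Minty's argument identifies $\beta$.
\end{proof}

We next differentiate the equation for $u=u^{b,\eps}$. Let $\hat a=D_pA_1^\eps$ and $a=D_pA_0^\eps+b\hat a+\eps I$, evaluated at $p=Du$. These matrices are symmetric, with $0\le\hat a\le2I$ and $b\hat a\le a$. With subscripts on $u$ and $b$ denoting spatial derivatives, put
\[
\mathcal L=\partial_t-a_{ij}\partial_{ij}-B\cdot D,\quad B_l=(\partial_{p_l}a_{ij})u_{ij}+\hat a_{il}b_i,\quad Q=a_{ij}u_{ik}u_{jk}.
\]
For $\partial\in\{\partial_t,\partial_{x_1},\dots,\partial_{x_n}\}$ we have
\[
\mathcal L(\partial u)=(\partial b)\,\hat a_{ij}u_{ij}+D(\partial b)\cdot A_1^\eps(Du).
\]
Since $b\ge0$ on $\R^{n+1}$, we have $|\partial b|^2\le C\|b\|\,b$. Also $b\,(\hat a_{ij}u_{ij})^2\le CQ$ by the Cauchy-Schwarz inequality. Therefore
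\begin{equation}\label{diff}
\begin{split}
|\mathcal L(\partial u)|&\le C\big(\sqrt{\|b\|Q}+\|b\|\,|Du|\big),\\
\mathcal L\big(\tfrac12|Du|^2\big)&\le-\tfrac12Q+C\|b\|\,|Du|^2,
\end{split}
\end{equation}
where $C=C(n)$. Near a point where $b$ coincides with some $b'\in\mathcal B$, we may replace $\|b\|$ by $\|b'\|$ in (\ref{diff}).

We record two consequences. By (P3), $\partial|Du|^2/\partial\n\le0$, so the maximum principle and Hopf's lemma give
\begin{equation}\label{b0}
|Du^{0,\eps}|\le M_0.
\end{equation}
Next, suppose that (\ref{smooth}) holds, $\|b\|\le1$ and $|Du|\le M$. By (\ref{diff}), the functions $Z_\pm=\pm u_t+\frac12|Du|^2$ satisfy $\mathcal LZ_\pm\le C$. They also satisfy $\partial Z_\pm/\partial\n\le0$ and are bounded at $t=0$ independently of $\eps$. Hence
\begin{equation}\label{ut}
|u_t^{b,\eps}|\le C(1+t),
\end{equation}
with $C$ independent of $b$ and $\eps$.

\subsection{A strong maximum principle along level sets}
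Assume now $M>1$. We call $b\in\mathcal B$ \emph{safe on a compact set $E\subset\Omega_\infty$ with margin $\eta\in(0,m/2)$} if
\[
|Du^{b+b',\eps}|\le M-\eta\ \mbox{ on $E$}\quad\mbox{whenever $b'\in\mathcal B$, $\|b'\|\le\eta$, $0<\eps\le\eta$.}
\]
We call $b$ \emph{safe} if it is safe on $\supp b$ with some margin. In particular, $b=0$ is safe.

\begin{lem}\label{contact}
Let $b$ be safe with margin $\eta$.

{\rm(a)} If $b'\in\mathcal B$ and $\|b'\|,\eps\le\eta$, then $|Du^{b+b',\eps}|\le Me^{C\|b'\|t}$.

{\rm(b)} Let $v_j=u^{b+b_j',\eps_j}$, where $b_j'\in\mathcal B$, $\|b_j'\|\to0$ and $\eps_j\to0$. If $(x_j,t_j)\to(x_0,t_0)\in\Omega_\infty$ and $|Dv_j(x_j,t_j)|\to M$, then $v_j(x_j,t_j)\to u_0(x_0)$ and $|Du_0(x_0)|=M$.
\end{lem}

\begin{proof}
1. Let $Z=e^{-2C\|b'\|t}|Du^{b+b',\eps}|^2$. The set $\{Z>M^2\}$ does not meet $\supp b$, so $\mathcal LZ\le0$ on it by (\ref{diff}). Since $\partial Z/\partial\n\le0$ and $Z\le M^2$ initially, the maximum principle and Hopf's lemma give (a).

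2. For (b), the $v_j$ are uniformly bounded. Suppose that, along a subsequence,
\[
(v_j,Dv_j)(x_j,t_j)\to(y_0,p_0)\ne(u_0(x_0),Du_0(x_0)).
\]
It suffices to derive a contradiction. Choose a closed ball $\bar B_r=\bar B_r(x_0)\subset\Omega$ on which $(u_0,Du_0)$ omits the value $(y_0,p_0)$. Put
\[
\chi=r^2-|x-x_0|^2,\qquad K=2(n+1)^2\delta M/r^2,\qquad\gamma=\tfrac12e^{-Kt_0}r^4,
\]
and define, for $x\in\bar B_r$ and $0\le t\le t_0+1$,
\[
z(x,t,y,p)=e^{-Kt}\chi^2-\gamma-R\big(|y-y_0|^2+|p-p_0|^2+((x-x_0)\cdot p)^2\big).
\]
Then $z(x_0,t_0,y_0,p_0)=\gamma$, $z\le r^4$, and $z<0$ for $x\in\partial B_r$. Fix $R\ge2r^2M^2$ so large that $z(x,0,u_0^\eps,Du_0^\eps)<0$ on $\bar B_r$ for all small $\eps$.

Consider a point with $z\ge0$ and $m\le|p|\le2M$. There $((x-x_0)\cdot\nu)^2\le r^4M^2/R\le r^2/2$, so $|P(x-x_0)|^2\ge r^2/2-\chi$. Write $c=\delta/|p|\le\delta M$. Since $Pp=0$, the term containing $R$ does not contribute to $\tr(Pz_{xx})$. Hence
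\begin{equation}\label{barrier}
\begin{split}
z_t-c\tr(Pz_{xx})&=-e^{-Kt}\big(K\chi^2+8c|P(x-x_0)|^2-4c(n-1)\chi\big)\\
&\le-e^{-Kt}\big(K\chi^2-4c(n+1)\chi+4cr^2\big)\\
&\le-2cr^2e^{-Kt}\le-c_0,
\end{split}
\end{equation}
for a constant $c_0>0$.

3. For a small fixed $\lambda>0$, maximize
\[
Z_j=\tfrac12|Dv_j|^2+\lambda\,z(x,t,v_j,Dv_j)\quad\mbox{over $\bar B_r\times[0,t_0+1]$.}
\]
Below, $o(1)$ refers to $j\to\infty$, and constants are independent of $j$ and $\lambda$. The maximum is at least $\frac12M^2+\lambda\gamma-o(1)$. By (a), at a maximum point we have
\[
z\ge\gamma-o(1),\qquad M^2-2\lambda r^4-o(1)\le|Dv_j|^2\le M^2+o(1).
\]
So, for small $\lambda$ and large $j$, this point lies off the parabolic boundary and off $\supp b$, and $p=Dv_j$ satisfies $(m+M)/2<|p|<2M$. Near it,
\[
a=(\delta-mb_j')\frac P{|p|}+(b_j'+\eps_j)I=cP+o(1),\qquad Q\ge\frac{\delta}{4M}|PD^2v_j|^2.
\]
Now
\[
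\partial_{p_l}\Big(\frac{P_{ik}}{|p|}\Big)=-\frac{P_{ik}\nu_l+P_{il}\nu_k+P_{kl}\nu_i}{|p|^2},
\]
and the contraction of this tensor with $D^2v_j$ involves only $PD^2v_j$. Hence $|B|\le C\sqrt Q+o(1)$.

Let $Y=(x,v_j,Dv_j)$. We have $\mathcal Lx=-B$ and $\mathcal Lv_j=Db_j'\cdot A_1(p)-B\cdot p$. Together with (\ref{diff}), this gives $|\mathcal LY|\le C\sqrt Q+o(1)$. Using $Pp=0$ for the terms with $z_{xy}$ and $z_{yy}$, and the Cauchy-Schwarz inequality for those containing $D^2v_j$, we also get
\[
\big|a_{ik}\,z_{YY}(\partial_iY,\partial_kY)-c\tr(Pz_{xx})\big|\le C(\sqrt Q+Q)+o(1).
\]
The chain rule, (\ref{diff}) and (\ref{barrier}) now yield, at the maximum point,
\[
\begin{split}
0\le\mathcal LZ_j&\le-\tfrac12Q+\lambda\big(z_t-c\tr(Pz_{xx})\big)+C\lambda(\sqrt Q+Q)+o(1)\\
&\le-c_0\lambda+C\lambda^2+o(1).
\end{split}
\]
This is false for small $\lambda$ and large $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
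1. Suppose first that $MM_0\le1$; then $M_0\le1$. Apply the constructions of Section 6.1 with $1/M_0$ in place of $M$, so that $m=M_0$. By (\ref{b0}) and Lemma \ref{stab}, $u^{0,\eps}$ converges to a function $\bar u$ with $|D\bar u|\le M_0$ and flux $A_0(D\bar u)=\sigma(D\bar u)$. So $\bar u$ is a weak solution. Under (\ref{smooth}) it is Lipschitz on each $\Omega_T$, by (\ref{ut}).

If $r=|p|\le M$ and $\bar r=|\bar p|\le M_0$, then
\[
(\sigma(p)-\sigma(\bar p))\cdot(p-\bar p)\ge(\rho(r)-\rho(\bar r))(r-\bar r)=\frac{(r-\bar r)^2(1-r\bar r)}{(1+r^2)(1+\bar r^2)}\ge0.
\]
If $u$ is any weak solution satisfying (\ref{gmp}), testing the difference of the equations with $u-\bar u$ therefore gives $u=\bar u$.

2. From now on $MM_0>1$, so $M>1$. List the closed balls in $\Omega_\infty$ with rational centers and radii as $E_1,E_2,\dots$, each ball occurring infinitely often. Put $c_1=\delta/(2+2M^2)$ and $b^0=0$. We define $b^k=b^{k-1}+b_k$ inductively.

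If $b^{k-1}$ is safe on $E_k$ with some margin $\eta_k$, we call $k$ \emph{accepted}. We then choose $b_k\in\mathcal B$ with $\{b_k>0\}=\operatorname{int}E_k$ and
\[
\|b_k\|\le c_12^{-k}\min\{\eta_i\,|\,i\le k\mbox{ accepted}\}.
\]
Otherwise we put $b_k=0$. For accepted $i\le k$ we have $\|b^k-b^{i-1}\|\le c_1\eta_i\le\eta_i/2$, so $b^k$ is safe on $E_i$ with margin $\eta_i/2$. Thus every $b^k$ is safe, and $\|b^k\|\le1$. Let $b=\lim b^k$, which belongs to $C^2(\R^{n+1})$.

Choose $\eps_k\to0$ fast enough. By Lemma \ref{contact}(a), $|Du^{b^k,\eps_k}|\le M$ everywhere, and by construction $|Du^{b^k,\eps_k}|\le M-\eta_i$ on $E_i$ for accepted $i\le k$. By Lemma \ref{stab}, these functions converge to the solution $u^*$ of
\[
u_t^*=\dv\beta^*,\qquad\beta^*=A_0(Du^*)+bA_1(Du^*),
\]
with datum $u_0$. It satisfies $|Du^*|\le M$, and $|Du^*|\le M-\eta_i$ a.e.\ on each accepted $E_i$. Under (\ref{smooth}) it also satisfies the bound (\ref{ut}).

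3. We claim that, for $(x,t)\in\Omega_\infty$,
\begin{equation}\label{zero}
b(x,t)=0\quad\Longrightarrow\quad u^*(x,t)=u_0(x)\ \mbox{ and }\ |Du_0(x)|=M.
\end{equation}
Let $E$ be a listed ball containing $(x,t)$ in its interior. None of the infinitely many $k$ with $E_k=E$ is accepted. For each such $k$, there are $b_j'\in\mathcal B$ with $\|b'_j\|\to0$, numbers $\eps'_j\to0$, and points of $E$ at which $|Du^{b^{k-1}+b'_j,\eps'_j}|>M-1/j$.

Apply Lemma \ref{contact} along a subsequence and take $j$ large. We find a solution $v_k=u^{b^{k-1}+b',\eps}$ with $\|b'\|,\eps\le1/k$, and a point $(x_k,t_k)\in E$, such that $|Dv_k|\le M+1/k$ for $t\le k$ and
\[
|v_k(x_k,t_k)-u_0(x_k)|\le1/k,\qquad|Du_0(x_k)|\ge M-1/k.
\]
By Lemma \ref{stab}, $v_k\to u^*$ locally uniformly. So $E$ contains a point at which $u^*=u_0$ and $|Du_0|=M$. Shrinking $E$ to $(x,t)$ proves (\ref{zero}).

It follows that, a.e.\ on $\{b=0\}$, we have $Du^*=Du_0$ and $|Du^*|=M$. Hence $\beta^*=A_0(Du^*)=\sigma(Du^*)$ there.

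4. On the open set $\{b>0\}$ the flux is locally strongly monotone, so $Du^*$ is continuous there by (P2). Let
\[
O=\{b>0,\ |Du^*|>m\}.
\]
On $\{b>0\}\setminus O$ we have $\beta^*=\sigma(Du^*)$. At a point of $O$, write $r=|Du^*|$ and let $i$ be the first index with $b_i>0$ there. Then $0<b\le c_1\eta_i\le c_1(M-r)$. Since
\[
\rho(r)-\delta=\frac{\delta(r-m)(M-r)}{1+r^2},
\]
we get $\delta<\delta+b(r-m)<\rho(r)$. By Lemma \ref{geom}(b), $(Du^*,\beta^*)\in\Sd$ on $O$.

Cut $O$ at the integer times and apply Theorem \ref{general}. As $m_+(\delta)=M$, we obtain a global weak solution satisfying (\ref{gmp}). Under (\ref{smooth}) it lies in $W^{1,\infty}(\Omega_T)$ for every $T$.

5. Finally assume $|Du_0|\not\equiv M$. Since $M_0>m$ and $|Du_0|$ is continuous on the connected set $\Omega$, there is a ball $\Omega'\subset\Omega$ on which $m<|Du_0|<M$. By (\ref{zero}), $b>0$ on $\Omega'\times(0,\infty)$. If $O$ were empty, each $u^*(\cdot,t)$ would be $m$-Lipschitz on $\Omega'$, and so would $u_0$. Hence $O$ is nonempty, and Theorem \ref{general} gives infinitely many solutions. \qed

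\subsection{Failure for Lipschitz data}
We close by showing that the continuity of $Du_0$ cannot be dropped from Theorem \ref{thm:3}.

\begin{pro}\label{counter}
Let $\Omega=(0,1)$, $M>1$ and $1/M<M'<M$. Let $E\subset J=[\frac13,\frac23]$ be closed, nowhere dense and of positive measure. Let $u_0'=M'$ on $E$ and $u_0'=M$ elsewhere. Then, for any $T>0$, no weak solution satisfies $\|u_x\|_{L^\infty(\Omega_T)}\le M$.
\end{pro}

\begin{proof}
Suppose $u$ is such a solution. Put $m=1/M$, $\delta=\rho(M)$ and $c=M'-m$, and assume without loss of generality that $\delta T\le c/18$. Define
\[
v(x,t)=\int_0^x(u(x',t)-u_0(x'))\,dx'-\delta t.
\]
By (\ref{weak}), $v$ is Lipschitz, $v(0,t)=v(1,t)=-\delta t$, and a.e.\ we have $v_t=\sigma(u_x)-\delta$ and $v_{xx}=u_x-u_0'$.

1. We show that $v\ge0$ on $J$. The function $Y=-\frac c2\dist(x,J)^2-v$ is nonpositive on the parabolic boundary, and $Y_{xx}\ge m-u_x$ a.e. Thus, almost everywhere, $Y_{xx}\le0$ implies $u_x\in[m,M]$ and so $Y_t\le0$.

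Consider the Lipschitz functions $f_\xi(t)=\max_x(Y(x,t)-\xi x)$, for $\xi\in\R$. If $f_\xi(t)>|\xi|$, then any maximizer is interior and satisfies $Y_x=\xi$. The Lipschitz map $Y_x(\cdot,t)$ takes null sets to null sets. Hence, for a.e.\ such pair $(\xi,t)$, the derivatives $Y_t$ and $Y_{xx}$ exist at the maximizer, the implication above holds there, and $f_\xi'(t)=Y_t\le0$. So $f_\xi\le|\xi|$ for a.e.\ $\xi$. Letting $\xi\to0$ gives $Y\le0$.

2. Let $(a,b)$ be a component of $(\frac13,\frac23)\setminus E$. On it, $v_t=\sigma(u_x)-\sigma(M)\le M-u_x=-v_{xx}$. Let $\zeta=\sin(\pi(x-a)/(b-a))$. Since $v\ge0$ at $a$ and $b$, integration by parts gives
\[
\frac d{dt}\int_a^bv\zeta\,dx\le\frac{\pi^2}{(b-a)^2}\int_a^bv\zeta\,dx.
\]
By Gronwall's inequality, $v=0$ on $(a,b)$. These components are dense in $J$, so $v=0$ on $J\times[0,T]$. Therefore $u_x=u_0'$ and $\sigma(u_x)=\delta$ a.e.\ there. This contradicts $\sigma(M')>\delta$ on $E$.
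\end{proof}

\end{document}
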